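\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathcal{H}}

\begin{document}

\begin{frontmatter}

\title{On the number of numerical semigroups of maximal embedding dimension and of sparse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic counting problem, by genus, for numerical semigroups of maximal embedding dimension. There are $(\alpha g+\beta)\rho^g$ such semigroups of genus $g$, up to an exponentially smaller error, where $\alpha>0$ and $\rho=1.3247\ldots$ is the real root of $\rho^3=\rho+1$. The ratio of the Frobenius number to the multiplicity does not concentrate: it has an explicit limit density on $[3,5]$. We also prove that the number of sparse semigroups of genus $g$ is asymptotic to a constant multiple of $\rho^g$.
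\end{abstract}

\end{frontmatter}

\section{Introduction}

A numerical semigroup $\sH$ of multiplicity $m$ has at most $m$ minimal generators, and it is said to have \emph{maximal embedding dimension} when it has exactly $m$. These semigroups correspond to the monomial curve singularities whose multiplicity is as small as their embedding dimension allows, and they include all Arf semigroups (see \cite{BDF} and \cite{RG}). A second class containing the Arf semigroups is that of the \emph{sparse} semigroups of Munuera--Torres--Villanueva \cite{MTV}, which have no two consecutive nongaps below the Frobenius number $F$.

Settling two conjectures of Bras-Amor\'os \cite{BA}, Zhai \cite{Zhai} proved that the number of all numerical semigroups of genus $g$ is asymptotic to a constant times the $g$-th power of the golden ratio. Almost all of them have $F/m$ close to $2$ \cite{KY}. Much less was known about the number $M_g$ of those having maximal embedding dimension. They have been counted for fixed multiplicity (see \cite{Kaplan} and \cite{ARS}), and they are known to form a vanishing proportion of all semigroups of genus $g$ (see the discussion in \cite{AGOP}). For the ordering by Frobenius number, Li \cite{Li} settled a conjecture of Singhal \cite{Singhal} by showing that there are $2^{F/3+o(F)}$ of them. As far as we know, not even the exponential growth rate of $M_g$ had been determined, and the same is true of the number $s_g$ of sparse semigroups of genus $g$. We give asymptotic formulas for both.

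Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. In Section \ref{MedSec} we pass from a semigroup of maximal embedding dimension to its blow-up, encode the latter by a word, and give a semigroup of genus $g$ the weight $\rho^{-g}$. Two different alphabets turn out to have total weight exactly $1$ (Lemma \ref{blockLemma}). This coincidence governs the answer.

Section \ref{DefectSec} contains the main estimate (Proposition \ref{mainProp}). It says that the weight decays exponentially in the \emph{defect}, which measures how far the elements of the blow-up not divisible by $m$ reach below half of its Frobenius number. Like Zhu \cite{Zhu} and Li \cite{Li}, we use a group of large gaps to constrain the small nongaps. In our setting no factor $e^{o(m)}$ may be lost, so the estimate has to be uniform in $m$.

In Section \ref{CountSec} we prove that there are constants $\alpha>0$, $\beta$ and $\rho_0<\rho$ such that
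$$M_g=(\alpha g+\beta)\,\rho^g+O(\rho_0^{\,g})$$
(Theorem \ref{medTheo}). The factor $g$ has no counterpart in Zhai's theorem. It appears because $F/m$ spreads over the whole interval $[3,5]$, and we find its limit distribution (Theorem \ref{lawTheo}). For instance, the proportion of these semigroups with $F>4m$ tends to $\rho-1$.

The last section treats sparse semigroups. The same two alphabets occur there, but only one of them contributes to the leading term, and $s_g$ is asymptotic to a constant times $\rho^g$ (Theorem \ref{sparseTheo}).

\section{Semigroups of maximal embedding dimension}\label{MedSec}

We write $\N=\{0,1,2,\ldots\}$. An interval which occurs as a subset of $\N$ stands for the integers it contains, even when its endpoints are not integers. If $E\subseteq\N$ is cofinite, the elements of $\N\setminus E$ are its \emph{gaps} and their number is its \emph{genus} $g(E)$. A \emph{numerical semigroup} is a cofinite submonoid of $\N$. Its \emph{multiplicity} is its least positive element, and its \emph{Frobenius number} is its greatest gap. All implied constants are absolute, and $c$ denotes a positive absolute constant which may change from one statement to the next.

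It is standard that a numerical semigroup $\sH$ of multiplicity $m$ has maximal embedding dimension if and only if $u+v-m\in\sH$ for all nonzero $u,v\in\sH$ (see \cite{BDF} or \cite{RG}). This says that $T=(\sH\setminus\{0\})-m$ is a numerical semigroup, the \emph{blow-up} of $\sH$. Hence
$$(T,m)\longmapsto \sH=\{0\}\cup(m+T)$$
is a bijection from the pairs formed by a numerical semigroup $T$ and an element $m\ge2$ of $T$ onto the semigroups $\sH\neq\N$ of maximal embedding dimension. We have $g(\sH)=g(T)+m-1$. If $T\ne\N$ has Frobenius number $f$, then $\sH$ has Frobenius number $F=f+m$. Note that $m$ need not be the multiplicity of $T$.

An \emph{$m$-set} is a cofinite set $E\subseteq\N$ such that $0\in E$ and $E+m\subseteq E$. Its \emph{word} has the \emph{letters}
$$w_r(E):=1+\#\{\text{gaps of $E$ congruent to $r$ modulo $m$}\},\qquad 0<r<m.$$
Each sequence of $m-1$ positive integers is the word of exactly one $m$-set. We put
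$$\|E\|:=\sum_r w_r(E)=g(E)+m-1,$$
so that $\|T\|=g(\sH)$ in the bijection above.

Throughout the paper $x:=1/\rho=0.7548\ldots$, so $x^2+x^3=1$. The \emph{weight} of an $m$-set $E$ is $x^{\|E\|}$, and the weight of a family is the sum of the weights of its members. For $p\ge1$ let
$$B_p(z):=z^p+z^{p+1}+\dots+z^{2p-1}.$$
We abbreviate $U:=B_2=z^2+z^3$ and $V:=B_3=z^3+z^4+z^5$.

\begin{lemma}\label{blockLemma}
We have $U(x)=V(x)=1$, and $B_p(x)<0.9$ for $p\notin\{2,3\}$.
\end{lemma}

\begin{proof}
Write $B_p(x)=y(1-y)/(1-x)$ with $y=x^p$. Since $x^3=1-x^2$, the values for $p=2$ and $p=3$ coincide, and $U(x)=1$. Since $x^3<1/2$, the values decrease for $p\ge3$. Finally, $B_1(x)=x$ and $B_4(x)=0.894\ldots$.
\end{proof}

\begin{lemma}\label{boxLemma}
Let $E_-\subseteq E_+$ be $m$-sets, and let $p_r-1$ be the number of elements of $E_+\setminus E_-$ congruent to $r$ modulo $m$. The family of $m$-sets $E$ with $E_-\subseteq E\subseteq E_+$ has weight
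$$x^{2g(E_+)-g(E_-)}\prod_{r=1}^{m-1}B_{p_r}(x)\ \le\ x^{2g(E_+)-g(E_-)}.$$
\end{lemma}

\begin{proof}
The letters of $E$ range independently over the intervals $[w_r(E_+),w_r(E_-)]$, which have $p_r$ elements. So the $r$-th letter contributes the factor $x^{w_r(E_+)-p_r}B_{p_r}(x)$. The exponents
$$w_r(E_+)-p_r=2\,(w_r(E_+)-1)-(w_r(E_-)-1)$$
add up to $2g(E_+)-g(E_-)$. The inequality follows from Lemma \ref{blockLemma}.
\end{proof}

Let $T\neq\N$ be a numerical semigroup which contains $m\ge 2$ and has Frobenius number $f$, and let $n$ be its least element not divisible by $m$. We define the \emph{defect} of $(T,m)$ as
$$j:=\max\{f-2n,\,0\}.$$
To $f$ and $j$ we attach the two \emph{windows}
$$W_1:=\Big[\frac{f-j}2,\frac{f+j}2\Big]\qquad\text{and}\qquad W_2:=[f-j,f].$$
Sorting semigroups by what happens in such windows is an idea of Backelin \cite{Backelin} and Zhao \cite{Zhao}.

\begin{lemma}\label{windowLemma}
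Let $f\ge1$ and $j\ge0$. An $m$-set $E$ is a numerical semigroup with Frobenius number $f$ and defect $j$ if and only if:
\begin{enumerate}
\item[(1)] $E$ contains $(f,\infty)$, and its elements below $(f-j)/2$ are multiples of $m$;
\item[(2)] $f\notin E$; if $j>0$, then $(f-j)/2\in E\setminus m\N$; and $u+v\in E$ whenever $u,v\in E\cap W_1$ and $u+v\in W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are necessary, and they give the right Frobenius number and defect. To see that they make $E$ additively closed, take $u,v\in E$. If $m$ divides $u$ or $v$, or if $u+v>f$, then $u+v\in E$. Otherwise $u,v\ge(f-j)/2$ and $u+v\le f$, so that $u,v\in W_1$ and $u+v\in W_2$.
\end{proof}

We denote by $Z_{m,f,j}(z)$ the sum of $z^{\|T\|}$ over the semigroups described in Lemma \ref{windowLemma}. It is a polynomial of degree at most $f+m$. Taking $T=\N$ into account, we get
\begin{equation}\label{sumEq}
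\sum_{g\ge1}M_g\,z^g=\frac z{1-z}+\sum_{m\ge2,\ f\ge1,\ j\ge0}Z_{m,f,j}(z).
\end{equation}

\section{Semigroups with large defect}\label{DefectSec}

Subtracting a nongap from a set of gaps gives again a set of integers outside the semigroup. Contiero--Moreira--Veloso \cite{CMV} count such translates of a pair of consecutive gaps. The next lemma uses the translates of a larger set of gaps, selected by the greedy method of Kleitman--Winston \cite{KW} and Sapozhenko \cite{Sap}.

\begin{lemma}\label{containerLemma}
Let $n\ge1$, $j\ge2$ and $f=2n+j$. There is a family of at most $\exp(O(j^{3/4}\log j))$ triples $(h,Y,A)$, satisfying
$$2n-1\le h\le f,\qquad |Y|\le\sqrt j,\qquad A\subseteq[n,h-n],\qquad 2|A|\le h-2n+1+2j^{3/4},$$
with the following property. For every numerical semigroup $T$ with Frobenius number $f$, there is a triple in the family such that $Y$ is the set of gaps of $T$ greater than $h$ and $T\cap[n,h-n]\subseteq A$.
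\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt j\,\rceil$ and $W=[n,f-n]$. Both $W$ and $[2n,f]$ have $j+1$ elements. If $T$ has fewer than $d$ gaps in $[2n,f]$, let $Y$ be the set of these gaps, $h=2n-1$ and $A=\emptyset$.

Otherwise, let $G\subseteq[2n,f]$ consist of the $d$ greatest gaps of $T$. Choose a set $X\subseteq T\cap W$, possibly empty, which is maximal subject to
$$|(G-X)\cap W|\ge\sqrt d\,|X|,$$
where $G-X$ is the set of differences. Then $|X|\le(j+1)/\sqrt d\le2j^{3/4}$. Put
$$W'=W\setminus(G-X),\qquad A'=\{u\in W'\,;\ |(G-u)\cap W'|<\sqrt d\,\}.$$
As $G-X$ is disjoint from $T$, we have $T\cap W\subseteq W'$. In fact $T\cap W\subseteq A'$. Indeed, if $u\in X$, then $(G-u)\cap W'$ is empty, and any other $u\in T\cap W$ lies in $A'$ by the maximality of $X$.

At most $(j+1)\sqrt d$ pairs $(u,v)\in A'\times A'$ have their sum in $G$. Hence some $h\in G$ satisfies
$$|A'\cap(h-A')|\le(j+1)/\sqrt d\le2j^{3/4}.$$
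Let $A=A'\cap[n,h-n]$ and $Y=G\cap(h,\infty)$. The sets $A$ and $h-A$ both lie in $[n,h-n]$, which gives the bound on $|A|$.

In both cases $|Y|\le d-1\le\sqrt j$. The triple is determined by $Y$ in the first case and by $(G,X,h)$ in the second, so there are at most $(j+2)^{O(j^{3/4})}$ triples.
\end{proof}

\begin{proposition}\label{mainProp}
Let $\Delta=\max\{2m-f,\ 0,\ f-4m\}$. For all $m\ge2$, $f\ge1$ and $j\ge0$,
$$Z_{m,f,j}(x)=O\big(e^{-c(j+\Delta)}\big).$$
\end{proposition}

\begin{proof}
We may assume that $j<f$, since otherwise the left side is zero.

Suppose first that $f>64m$. Every letter of $T$ is at most $f/m+2$. Moreover $\|T\|\ge f/2$, because $u$ and $f-u$ are never both in $T$. As $y+2\le\rho^{y/4}$ for $y\ge64$, we get
$$Z_{m,f,j}(x)\le(f/m+2)^m\,x^{f/2}\le x^{f/4}.$$
This is enough, since $j+\Delta\le2f$. From now on $f\le64m$, so each residue class modulo $m$ has at most $64$ elements in $[1,f]$. We prove that
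\begin{equation}\label{twoBoundsEq}
Z_{m,f,j}(x)=O\big(e^{\,j-\Delta/600}\big)\qquad\text{and}\qquad Z_{m,f,j}(x)=O\big(e^{-cj}\big).
\end{equation}
The proposition follows by taking a geometric mean of these bounds, with a small exponent on the first.

\medskip
\emph{The first bound.} Apply Lemma \ref{boxLemma} to
$$E_-=m\N\cup(f,\infty),\qquad E_+=m\N\cup[(f-j)/2,\infty).$$
Here $2g(E_+)-g(E_-)\ge-j-O(1)$. The number $p_r-1$ counts the class $r$ in $[(f-j)/2,f]$, an interval with $(f+j)/2+O(1)$ elements. If $f<2m$, at least $(\Delta-j)/2-O(1)$ classes have $p_r=1$. If $f>4m$, at least $\min\{m,\Delta/2\}-O(1)\ge\Delta/60-O(1)$ classes have $p_r\ge4$. In every case Lemma \ref{blockLemma} gives
$$Z_{m,f,j}(x)=O\big(\rho^{\,j}\,0.9^{\,\Delta/60-j/2}\big),$$
which implies the first bound.

\medskip
\emph{The second bound.} By the first bound we may assume that $j$ is large. All the semigroups being counted have $n=(f-j)/2$ as their least element outside $m\N$. Fix a triple $(h,Y,A)$ from Lemma \ref{containerLemma}, and let $\lambda=h-2n+1\ge0$ be the number of elements of $[n,h-n]$. There are $e^{o(j)}$ triples, so it suffices to show that the semigroups $T$ belonging to this one have weight $O(e^{-cj})$.

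Replace $T$ by the numerical semigroup $T'=T\cup Y=T\cup(h,\infty)$. This map is injective and does not decrease weights. Now let $E_-=m\N\cup(h,\infty)$, and let $E_+$ be the largest $m$-set contained in $m\N\cup A\cup(h-n,\infty)$. Then $E_-\subseteq T'\subseteq E_+$, and $E_+$ contains $(h-n,\infty)$. Put
$$D=(E_+\cap[n,h-n])\setminus m\N\ \subseteq\ A.$$
We have $g(E_+)\ge h-n-|D|-64$ and $g(E_-)\le h$. By Lemma \ref{boxLemma}, the family of all $m$-sets between $E_-$ and $E_+$ has weight
\begin{equation}\label{boxEq}
O\big(\rho^{\,2|D|-\lambda}\big),\qquad\text{where}\quad 2|D|-\lambda\le2j^{3/4}.
\end{equation}

Choose $E$ at random in this family, with probability proportional to its weight. Its letters are independent, and each ranges over at most $65$ consecutive values. So each value has probability at least $\varepsilon:=x^{64}/65$. On a given residue class, $E$ agrees with $E_+$ if the letter is least, and with $E_-$ if it is greatest. We distinguish three cases.

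\begin{enumerate}
\item[(A)] $\lambda\ge j/4$ and $|D|\le\lambda/4$. Then \eqref{boxEq} is already $O(\rho^{-j/8})$.

\item[(B)] $\lambda\ge j/4$ and $|D|>\lambda/4$. For each $u\in D$ with $m\nmid u+n$, consider the event that $u\in E$ and $u+n\notin E$. We have $u\in E_+$ and $u+n\notin E_-$, and these two integers lie in different classes because $m\nmid n$. So the event has probability at least $\varepsilon^2$. It fails for $E=T'$, which is a semigroup containing $n$. There are at least $j/16-64$ such events.

\item[(C)] $\lambda<j/4$. For each $u\in[n+\lambda,f-n-\lambda]$ with $u\notin Y$ and $f-u\notin Y$, consider the event that $u\in E$ and $f-u\in E$. Both integers exceed $h-n$, hence lie in $E_+$, so the event has probability at least $\varepsilon^2$. It fails for $E=T'$, because $f\notin T$. There are at least $j/2-2\sqrt j$ such events.
\end{enumerate}

In (B) and (C) we have at least $j/20$ events, as $j$ is large. Each event involves at most two residue classes, and each class is involved in at most $128$ events. We can therefore select at least $j/5120$ events involving pairwise disjoint sets of classes. They are independent, so the probability that all of them fail is at most $(1-\varepsilon^2)^{j/5120}$. Multiplying by \eqref{boxEq}, we see that the semigroups $T'$ have weight $O(e^{-cj})$. This proves \eqref{twoBoundsEq}.
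\end{proof}

\section{Counting by genus}\label{CountSec}

We call a power series \emph{tame} if its coefficients are nonnegative and its radius of convergence is greater than $x$.

\begin{remark}\label{tameRem}
Let $Q_1,Q_2,\ldots$ be polynomials with nonnegative coefficients such that $\deg Q_N=O(N)$ and $Q_N(x)=O(e^{-cN})$. Then $\sum_NQ_N$ is tame, because $Q_N(z)\le(z/x)^{\deg Q_N}Q_N(x)$ for $z\ge x$.
\end{remark}

We split the triples $(m,f,j)$ in \eqref{sumEq}, omitting those with $m\mid f$, which contribute nothing. A triple has \emph{type I} if $f=2m+k$ with $3j<k<m$, and \emph{type II} if $f=3m+k$ with $j<k<m-j$. The remaining triples are \emph{marginal}.

\begin{lemma}\label{mainTypesLemma}
The triples of type I and of type II contribute to \eqref{sumEq}, respectively,
$$\frac{P_1}{(1-U)(1-UV)}\qquad\text{and}\qquad\frac{P_2}{(1-V)(1-UV)},$$
where $P_1$ and $P_2$ are tame, $P_1(x)>0$ and $P_2(x)=xP_1(x)$.
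\end{lemma}

\begin{proof}
For both types, the integers of $W_1\cup W_2$ lie in distinct nonzero classes modulo $m$. Define the \emph{pattern} of $T$ to consist of $j$, the parity of $f$, and the sets $(T\cap W_1)-f/2$ and $(T\cap W_2)-f$. Condition (2) of Lemma \ref{windowLemma} is then a condition on the pattern alone, and it is the same for both types. Fix a pattern which satisfies it. By condition (1), the semigroups with this pattern are obtained by choosing the letters independently as follows.

\begin{center}
\begin{tabular}{l|l|l}
 & class $r$ & letter $w_r$\\ \hline
type I & $0<r<(k-j)/2$ & $3,4$\\
 & $m+r\in W_1$ & $2$ if $m+r\in T$; otherwise $3,4$\\
 & $(k+j)/2<r<k-j$ & $2,3,4$\\
 & $2m+r\in W_2$ & $2,3$ if $2m+r\in T$; otherwise $4$\\
 & $k<r<m$ & $2,3$\\ \hline
type II & $0<r<k-j$ & $3,4,5$\\
 & $3m+r\in W_2$ & $3,4$ if $3m+r\in T$; otherwise $5$\\
 & $k<r<(m+k-j)/2$ & $3,4$\\
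 & $m+r\in W_1$ & $2$ if $m+r\in T$; otherwise $3,4$\\
 & $(m+k+j)/2<r<m$ & $2,3,4$
\end{tabular}
\end{center}

Suppose that the pattern has $e_i$ nongaps and $e_i'$ gaps in $W_i$, so that $e_2+e_2'=j+1$, and let
$$R=z^{2e_1}\,(zU)^{e_1'}\,U^{e_2}\,z^{4e_2'}.$$
A letter in $\{3,4\}$ and a letter in $\{2,3,4\}$ together contribute $(zU)(V/z)=UV$.

In type I, the first, third and fifth rows contain $a+j$, $a$ and $b$ classes, where
$$a=\lceil(k-3j)/2\rceil-1,\qquad b=m-k-1.$$
So the pattern contributes $(zU)^jR\,(UV)^aU^b$ to $Z_{m,f,j}$. In type II, these rows contain $b$, $a$ and $a$ classes, where
$$a=\lceil(m-k-j)/2\rceil-1,\qquad b=k-j-1,$$
and the contribution is $z^{j+1}R\,(UV)^aV^b$. In either type, as $(m,f)$ varies with $f$ of the prescribed parity, $(a,b)$ runs exactly once through $\N^2$.

Let $R_j$ be the sum of the polynomials $R$ over the patterns with defect $j$. We obtain the stated expressions with
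$$P_1=\sum_{j\ge0}(zU)^jR_j,\qquad P_2=\sum_{j\ge0}z^{j+1}R_j .$$
For $j>0$, take any triple of type I with $f\equiv j\pmod 2$. Since $U(x)=V(x)=1$, Proposition \ref{mainProp} gives
$$x^jR_j(x)=Z_{m,f,j}(x)=O(e^{-cj}).$$
As $\deg R_j\le8(j+1)$, both series are tame by Remark \ref{tameRem}. The last two assertions follow from $R_0=z^4(1+zU)$ and $U(x)=1$.
\end{proof}

\begin{lemma}\label{marginalLemma}
The marginal triples contribute to \eqref{sumEq}
$$\frac{P_3}{1-U}+\frac{P_4}{1-UV}+\frac{P_5}{1-V}+P_6,$$
where $P_3,\ldots,P_6$ are tame.
\end{lemma}

\begin{proof}
Write $f=qm+k$, where $q=2$ if $f<3m$, $q=3$ if $3m<f\le3m+j$, and $q=4$ otherwise. The triple is marginal exactly when $k\le3j$, $0<k\le j$ or $k\ge-j$, respectively. So $N:=|k|+j+1$ is at most $4j+\Delta+1$, and Proposition \ref{mainProp} gives $Z_{m,f,j}(x)=O(e^{-cN})$.

Fix $q$, $k$ and $j$, and let $m\ge10N$. The inequalities defining $q$ then hold automatically. Call a class \emph{special} if its representative $r$ is within distance $N$ of $0$ or $m$ or, when $q=3$, of $m/2$. Label the special classes by their offsets from these points. The windows
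$$W_1=\frac{qm}2+\Big[\frac{k-j}2,\frac{k+j}2\Big],\qquad W_2=qm+[k-j,k]$$
meet only special classes and the class of $0$. Therefore the restrictions that Lemma \ref{windowLemma} puts on the special letters do not depend on $m$, except through its parity when $q=3$.

The other letters are subject only to condition (1). They are free in $\{2,3\}$ if $q=2$, and in $\{3,4,5\}$ if $q=4$. If $q=3$, they are free in $\{3,4\}$ for $r<m/2$ and in $\{2,3,4\}$ for $r>m/2$. Thus, for $q=2,3,4$ respectively,
$$Z_{m+1,f+2,j}=U\,Z_{m,f,j},\qquad Z_{m+2,f+6,j}=UV\,Z_{m,f,j},\qquad Z_{m+1,f+4,j}=V\,Z_{m,f,j}.$$
Summing the geometric series, we get an expression of the stated form in which each $P_i$ is a sum of polynomials $Z_{m,f,j}$ over distinct marginal triples with $m\le10N+1$. For each $N$ there are $O(N^2)$ of these, of degree $O(N)$, and Remark \ref{tameRem} applies.
\end{proof}

Let $\mu:=xU'(x)=2x^2+3x^3$ and $\nu:=xV'(x)$. The identity $1-V=(1+z^2)(1-U)$ shows that $\nu=(1+x^2)\mu$.

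\begin{theorem}\label{medTheo}
There are constants $\alpha>0$, $\beta$ and $1<\rho_0<\rho$ such that the number of numerical semigroups of genus $g$ and maximal embedding dimension is
$$M_g=(\alpha g+\beta)\,\rho^g+O(\rho_0^{\,g}).$$
\end{theorem}

\begin{proof}
Each of $U$, $V$ and $UV$ has nonnegative coefficients, takes the value $1$ at $x$, and involves two consecutive powers of $z$. Hence $x$ is the only point of the disc $|z|\le x$ at which any of them equals $1$. Near $x$, the polynomials $1-U$, $1-V$ and $1-UV$ are asymptotic to $\mu$, $\nu$ and $\mu+\nu$ times $1-z/x$.

By Lemmas \ref{mainTypesLemma} and \ref{marginalLemma}, the series \eqref{sumEq} extends meromorphically to a disc of radius greater than $x$, with $x$ as its only pole. The pole has order two, and the coefficient of $(1-z/x)^{-2}$ is
\begin{equation}\label{alphaEq}
\alpha=\frac{P_1(x)}{\mu+\nu}\Big(\frac1\mu+\frac x\nu\Big)>0.
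\end{equation}
Subtract the principal part and apply Cauchy's estimate to the remainder.
\end{proof}

\begin{corollary}\label{padovanCor}
We have $M_{g+1}/M_g\to\rho$ and $M_g-M_{g-2}-M_{g-3}\sim\alpha\mu\,\rho^g$. In particular, $M_g>M_{g-2}+M_{g-3}$ for all large $g$.
\end{corollary}

\begin{proof}
Substitute the formula of Theorem \ref{medTheo}, and use $x^2+x^3=1$ and $2x^2+3x^3=\mu$.
\end{proof}

The same decomposition describes a typical semigroup of the class.

\begin{theorem}\label{lawTheo}
Choose $\sH$ uniformly among the numerical semigroups of genus $g$ and maximal embedding dimension. Let $m$ be its multiplicity and $F$ its Frobenius number. As $g\to\infty$, the ratio $F/m$ converges in distribution to the law on $[3,5]$ whose density is proportional to
$$\frac{\rho}{(y-3+2\rho^2)^2}\ \ \text{ for } 3<y<4,\qquad\quad\frac1{(y-3+2\rho^2)^2}\ \ \text{ for } 4<y<5.$$
The probability that $F>4m$ tends to $\rho-1$.
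\end{theorem}

\begin{proof}
By Lemma \ref{marginalLemma} and Theorem \ref{medTheo}, the triple of $\sH$ has type I or II with probability $1-O(1/g)$. Since $F=f+m$, these types give $3m<F<4m$ and $4m<F<5m$, respectively. By \eqref{alphaEq}, their limit probabilities are proportional to $1/\mu$ and $x/\nu$. So that of type II is $x/(1+x+x^2)$. This equals $x^4$ because $V(x)=1$, and $x^4=\rho-1$ because $x+x^5=V(x)=1$.

Now condition on the type. As in the proof of Lemma \ref{mainTypesLemma}, write $g=s+t+t'$, where $s$ comes from the factor $P_1$ or $P_2$, $t$ from $(UV)^a$, and $t'$ from $U^b$ or $V^b$. For a power series $Q$, let $Q_{(i)}$ denote $x^i$ times its $i$-th coefficient. In type I, the probability of $(s,t,t')$ is proportional to
$$(P_1)_{(s)}\,\Big(\frac1{1-UV}\Big)_{(t)}\,\Big(\frac1{1-U}\Big)_{(t')},$$
and type II is analogous. The first factor decays exponentially, and the other two tend to positive limits. Hence $s$ is bounded in probability, and so is $j\le s$, while $t/g$ tends to the uniform law on $[0,1]$.

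The numbers $((UV)^a)_{(t)}$ form the distribution of a sum of $a$ independent bounded variables of mean $\mu+\nu$. In the same way, $U^b$ and $V^b$ give sums of $b$ variables of mean $\mu$ and $\nu$. We apply Hoeffding's inequality and sum over $a,b\le g$. It follows that, with probability tending to $1$,
$$|t-(\mu+\nu)a|\le g^{2/3},$$
and $t'$ is within $g^{2/3}$ of $\mu b$ in type I and of $\nu b$ in type II.

Put $\tau=(F/m-3)/2$ and $L(\tau)=\mu(1-\tau)+\nu\tau$. In both types $m=2a+b+O(j+1)$ and $m\ge g/5$. Up to errors tending to zero in probability, $a/m$ equals $\tau$ in type I and $1-\tau$ in type II, and therefore $g/m$ equals $L(\tau)$ in both. So, up to such errors,
$$\frac tg=\frac{(\mu+\nu)\,\tau}{L(\tau)}\ \ \text{ in type I},\qquad\frac tg=\frac{(\mu+\nu)(1-\tau)}{L(\tau)}\ \ \text{ in type II}.$$
These functions map $[0,1/2]$ and $[1/2,1]$, respectively, monotonically onto $[0,1]$. Their derivatives have absolute values $(\mu+\nu)\mu/L(\tau)^2$ and $(\mu+\nu)\nu/L(\tau)^2$. Multiplying by $1/\mu$ and $x/\nu$, we find that the limit density of $\tau$ is proportional to $L(\tau)^{-2}$ on $(0,1/2)$ and to $xL(\tau)^{-2}$ on $(1/2,1)$. It remains to note that $L(\tau)=\mu(1+x^2\tau)$ is a constant multiple of $y-3+2\rho^2$ for $y=3+2\tau$.
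\end{proof}

\section{On the number of sparse semigroups}\label{SparseSec}

In this section we work with the semigroup itself instead of a blow-up. Let $\sH\neq\N$ have multiplicity $m$ and Frobenius number $F=(q-1)m+k$, where $0<k<m$. The integer $q$ is the \emph{depth} of $\sH$. The \emph{Kunz word} of $\sH$ is $v_1\cdots v_{m-1}$, where $v_r\ge1$ is the number of gaps congruent to $r$ modulo $m$. Thus $g(\sH)=\sum v_r$, the greatest letter is $q$, and its last occurrence is at position $k$. We give a word the weight $x^{\sum v_r}$.

Since $(m+r)+(m+r')=2m+r+r'$, every Kunz word satisfies
\begin{equation}\label{kunzEq}
v_r=v_{r'}=1\ \text{ and }\ r+r'<m\quad\Longrightarrow\quad v_{r+r'}\le2.
\end{equation}
Conversely, a word with letters in $\{1,2,3\}$ which satisfies \eqref{kunzEq} is a Kunz word, because all other sums of two positive nongaps are at least $3m$.

By a \emph{$p$-block} we mean either the single letter $p$, or two letters $i,p$ with $1\le i<p$. The generating function of the $p$-blocks is $B_p(z)$.

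\begin{lemma}\label{sparseWordLemma}
A numerical semigroup of depth $q\ge2$ is sparse if and only if its Kunz word consists of the letter $q$, then a sequence of $q$-blocks, and then a sequence of $(q-1)$-blocks. Either sequence may be empty.
\end{lemma}

\begin{proof}
Two consecutive nongaps below $F$ can be translated by a multiple of $m$ to two consecutive nongaps in $(F-m,F]$. So only this interval has to be examined. Its elements are, in order, the integers $(q-2)m+r$ with $k<r<m$, the nongap $(q-1)m$, and the integers $(q-1)m+r$ with $1\le r\le k$. An integer of the first kind is a gap exactly when $v_r=q-1$, and one of the last kind exactly when $v_r=q$. The stated form of the word says precisely that each nongap of the interval is followed by a gap.
\end{proof}

Sequences of $2$-blocks and of $3$-blocks both grow at the rate $\rho$. The next lemma shows that \eqref{kunzEq} lowers the second rate.

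\begin{lemma}\label{threeBlockLemma}
Let $s\le N$ be integers. Consider the words of length $N$ which are sequences of $3$-blocks, and in which no two positions with sum $s$ both carry the letter $1$. Their total weight is $O(e^{-c\max\{s,0\}})$.
\end{lemma}

\begin{proof}
As $V(x)=1$, we can form an infinite random word by concatenating independent blocks, equal to $(3)$, $(1,3)$ and $(2,3)$ with probabilities $x^3$, $x^4$ and $x^5$. The weight to be bounded is at most the probability that no two positions of this word with sum $s$ both carry a $1$. In particular it is at most $1$, and we may assume $s\ge6$.

Let $i\ge2$, and condition on the letters in positions up to $i-2$. The letter in position $i-1$ is $3$ with probability at least $x^3$, and a $3$ always ends a block. So the letter in position $i$ is $1$ with conditional probability at least $x^7$.

The positions $2i$ and $s-2i$, for $1\le i\le(s-2)/4$, are at mutual distance at least $2$. Hence the indicators of the letter $1$ at these positions stochastically dominate independent Bernoulli variables of parameter $x^7$. The probability in question is therefore at most $(1-x^{14})^{\lfloor(s-2)/4\rfloor}$.
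\end{proof}

\begin{theorem}\label{sparseTheo}
There are constants $\gamma>0$ and $1<\rho_1<\rho$ such that the number of sparse numerical semigroups of genus $g$ is
$$s_g=\gamma\,\rho^g+O(\rho_1^{\,g}).$$
\end{theorem}

\begin{proof}
We split $\sum_{g\ge1}s_gz^g$ according to the depth, using Lemma \ref{sparseWordLemma}. Depth $1$ contributes $z/(1-z)$. In depth $2$ condition \eqref{kunzEq} is empty, and the contribution is $z^2/((1-z)(1-U))$.

In depth $3$, condition \eqref{kunzEq} involves only the prefix $v_1\cdots v_k$. So the contribution is $P/(1-U)$, where $P$ is the generating function of the prefixes that occur. Since $v_k=3$, Lemma \ref{threeBlockLemma} applies to $v_2\cdots v_k$ with $s=k-2$. The prefixes of length $k$ thus have weight $O(e^{-ck})$, and $P$ is tame by Remark \ref{tameRem}.

In depth $4$, fix $m$ and $k$. The word $v_2\cdots v_k$ consists of at least $(k-1)/2$ blocks, and $B_4(x)<0.9$, so these words have weight $O(e^{-ck})$. If $k<m-1$, then $v_{m-1}=3$, and Lemma \ref{threeBlockLemma} applies to $v_{k+1}\cdots v_{m-1}$ with $s=m-1-2k$. One of $k$ and $m-1-2k$ is at least $(m-1)/3$. Summing over $k$, we see that the words of multiplicity $m$ have weight $O(e^{-cm})$. So depth $4$ contributes a tame series.

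The depths $q\ge5$ contribute, coefficient by coefficient, at most
$$\sum_{q\ge5}\frac{z^q}{(1-B_q)(1-B_{q-1})}.$$
This is tame, because $B_p(z)\le B_4(z)<0.9$ for all $p\ge4$ when $z$ is slightly greater than $x$.

Up to a tame series, we conclude that $\sum s_gz^g$ equals $\big(z^2/(1-z)+P\big)/(1-U)$. The theorem follows as in the proof of Theorem \ref{medTheo}, with $\gamma=\big(x^2/(1-x)+P(x)\big)/\mu$.
\end{proof}

The constant $c$ obtained in Proposition \ref{mainProp} is very small, and so our proof gives no practical range for Corollary \ref{padovanCor}.

\begin{question}
Does $M_g\ge M_{g-2}+M_{g-3}$ hold for every $g\ge4$?
\end{question}

\begin{question}
What is the infimum of the admissible values of $\rho_0$ in Theorem \ref{medTheo}?
\end{question}

\end{document}
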